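# THE OPTIMAL RATE OF SELFAVERAGING FOR RANDOM DIFFRACTION MEASURES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the diffraction image of $N$ independent point scatterers on an arbitrary separated set in $\mathbb R^\nu$. For bounded random amplitudes we determine the best universal large deviation bound for a nonnegative observable. Its rate function is that of a fair coin, and the observable enters through an operator norm that requires no smoothness. We characterize the nonnegative observables that selfaverage exponentially and compute the exact worst-case rate at high resolution, where the sphere packing density appears. For random dislocations we drop all boundedness and moment assumptions and find the optimal speed of selfaveraging. For Gaussian thermal motion in three dimensions it is $N^{5/6}$. The proofs use relative entropy and a martingale decomposition.

## 1. INTRODUCTION AND SETUP

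A diffraction experiment is made on one finite sample, while theory usually predicts a disorder average in infinite volume. That the two agree in the limit is known in great generality. Hof [Hof95] treated thermal motion, and Baake, Birkner and Moody [BBM10] treated independent random decorations. Antezana and Scazzola [AS26] recently proved almost sure convergence for i.i.d. displacements with an arbitrary law.

How far can a finite sample be from the average? Külske [K03a] showed by a cluster expansion that, for bounded disorder, deviations are exponentially unlikely in the number of scatterers. His bound is universal: it uses only the minimal distance of the point set and a Sobolev norm of the Fourier transform of the observable. In [K03b] he obtained bounds of Gaussian type that also cover Gibbsian scatterers in the Dobrushin regime.

For random amplitudes the measurement is a quadratic form. The Hanson–Wright inequality [RV13] therefore allows one to replace the Sobolev norm by an operator norm, at the price of unspecified constants. Explicit constants for random signs are given in [CK22]. These results leave open the question treated here:

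**What is the best universal bound, and for which observables and which kinds of disorder is it exponential?**

We consider independent scatterers only. Throughout, $\Gamma\subset\mathbb R^\nu$ has $N$ points and is *$a$-separated*, meaning that distinct points have distance at least $a$. The disorder has law $\mu$ and expectation $\mathbb E$. An *observable* is a real function $\varphi\in L^1(\mathbb R^\nu)$. We call it a *counter* if it is nonnegative and not a.e. zero. We write
$$\hat\varphi(x)=\int e^{ik\cdot x}\varphi(k)\,dk,\qquad d=\hat\varphi(0),\qquad S_c(k)=\sum_{x\in\Gamma}c_xe^{ik\cdot x}\quad(c\in\mathbb C^\Gamma).$$

**Model A: Random amplitudes**

The amplitudes $\eta_x\in\mathbb C$ are independent, not necessarily identically distributed, and satisfy
$$|\mathbb E\eta_x|\le M,\qquad |\eta_x-\mathbb E\eta_x|\le B,\tag{1.1}$$
where $B>0$. As in [K03a] we put $K=2MB+B^2$. The measurement and its fluctuation are
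$$\hat\gamma^\eta(\varphi)=\frac1N\int\varphi\,|S_\eta|^2dk=\langle\eta,A\eta\rangle,\qquad X=\hat\gamma^\eta(\varphi)-\mathbb E\hat\gamma^\eta(\varphi).$$
Here $\langle c,c'\rangle=N^{-1}\sum_x\bar c_xc'_x$ and $A_{xy}=\hat\varphi(y-x)$. Let $L_+,L_-\ge0$ be the smallest numbers with $-L_-\le A\le L_+$, and let $L=\max(L_+,L_-)$ be the operator norm of $A$.

**Model B: Random dislocations**

The dislocations $\omega_x\in\mathbb R^\nu$ are independent and may be unbounded. We put
$$\hat\gamma^\omega(\varphi)=\frac1N\int\varphi(k)\Big|\sum_{x\in\Gamma}e^{ik\cdot(x+\omega_x)}\Big|^2dk,\qquad Y=\hat\gamma^\omega(\varphi)-\mathbb E\hat\gamma^\omega(\varphi).$$

In both models the dependence on $\Gamma$ is removed by the norm
$$\|\varphi\|_a=\sup\frac{\int|\varphi|\,|S_c|^2dk}{\sum_x|c_x|^2},$$
where the supremum is over all finite $a$-separated sets and all $c\ne0$. Clearly $L\le\|\varphi\|_a$ and $\int|\varphi|\le\|\varphi\|_a$. In the Appendix we show that
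$$\|\varphi\|_a\le\frac43\,\frac{(2\pi)^\nu}{V_a}\sum_j\operatorname*{ess\,sup}_{U_j}|\varphi|,\tag{1.2}$$
where $V_a$ is the volume of a ball of radius $a/2$ and the $U_j$ are the cubes of a grid of side $2/a$.

**Main result for Model A**

Let
$$I(u)=\tfrac{1+u}2\log(1+u)+\tfrac{1-u}2\log(1-u)\quad(0\le u\le1),\qquad I(u)=\infty\quad(u>1),$$
be the Cramér function of a fair sign.

**Theorem 1.** *Assume (1.1) and $A\neq0$. For every $\varepsilon>0$ and either sign,*
$$\mu(\pm X\ge\varepsilon)\le\exp\Big(-N\,I\Big(\frac{\varepsilon}{2MBL+B^2(L_++L_-)}\Big)\Big).\tag{1.3}$$
*In particular, for every counter $\varphi$,*
$$\mu(|X|\ge\varepsilon)\le2\exp\Big(-N\,I\Big(\frac{\varepsilon}{KL}\Big)\Big)\le2\exp\Big(-N\,I\Big(\frac{\varepsilon}{K\|\varphi\|_a}\Big)\Big).\tag{1.4}$$

*Remark.* The proof of (1.3) uses only that $A$ is Hermitian with constant diagonal. It gives for such quadratic forms the rate function that Hoeffding [Hoe63] obtained for sums.

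*Remark.* Theorem 1 of [K03a] has the exponent $NJ(\bar\varepsilon)$, where $\bar\varepsilon=\varepsilon/(K\|\hat\varphi\|_{\nu,a})$, $\|\cdot\|_{\nu,a}$ is the Sobolev norm and $J(\bar\varepsilon)\le\bar\varepsilon^2/8$. Schur's test and Proposition 3 of that paper give $L\le\|\hat\varphi\|_{\nu,a}$. Since $I(u)\ge u^2/2$, (1.3) implies that theorem.

For counters our exponent is at least $NI(\bar\varepsilon)$. For example, $I(0.1)\approx5.0\cdot10^{-3}$ while $J(0.1)\approx1.7\cdot10^{-4}$. Moreover, (1.2) covers the indicator function of a detector pixel, for which the Sobolev norm is infinite.

To discuss optimality we introduce the worst-case rate
$$\mathcal J(\varepsilon,\varphi)=\liminf_{N\to\infty}-\frac1N\log\sup\mu(|X|\ge\varepsilon).$$
The supremum is over all $a$-separated sets of $N$ points and all amplitudes satisfying (1.1). Let $\Lambda(\varphi)$ be the supremum of $\hat\gamma^c(\varphi)$ over all finite $a$-separated sets and all $c$ with $|c_x|\le1$.

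Let $n(R)$ be the largest number of $a$-separated points in a cube of side $R$, and put $\varrho_a=\lim_{R\to\infty}n(R)/R^\nu$. Thus $\varrho_aV_a$ is the sphere packing density of $\mathbb R^\nu$.

**Theorem 2.** *Let $\varphi$ be a counter.*

*(i) Let $\Gamma=a\{1,\dots,n\}^\nu$ and $M>0$. Suppose that $\Phi(k)=(2\pi/a)^\nu\sum_{j\in\mathbb Z^\nu}\varphi(k+2\pi j/a)$ is essentially bounded. Then $L\to\|\Phi\|_\infty$ as $n\to\infty$, and there are amplitudes satisfying (1.1) with*
$$\limsup_{n\to\infty}-\frac1N\log\mu(X\ge uKL)\le I\Big(u\Big(1+\frac B{2M}\Big)\Big)\qquad\text{whenever }0<u\Big(1+\frac B{2M}\Big)<1.$$

*(ii) If $\Lambda(\varphi)<\infty$, then $\mathcal J(\varepsilon,\varphi)>0$ for all $\varepsilon>0$. Otherwise $\mathcal J(\varepsilon,\varphi)=0$ for all $\varepsilon>0$.*

*(iii) Suppose that the sum in (1.2) is finite. Put $\varphi_\sigma(k)=\varphi(k/\sigma)$ and $L_0=(2\pi)^\nu\varrho_a\|\varphi\|_\infty$. For all $M\ge0$, $B>0$ and all positive $\varepsilon\ne KL_0$,*
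$$\lim_{\sigma\downarrow0}\mathcal J(\varepsilon,\varphi_\sigma)=I\Big(\frac{\sqrt{M^2+\varepsilon/L_0}-M}{B}\Big).\tag{1.5}$$

*Remark.* Letting $B/M\to0$ in (i) shows that the function $I$ in the first bound of (1.4) cannot be increased at any point of $(0,1)$. This holds already on a lattice, and for each such counter separately. Part (iii) gives the exact answer for each pair $M,B$ at high resolution. We do not determine $\mathcal J$ at fixed resolution. By (1.5), a formula for it would also determine the sphere packing density.

**Main result for Model B**

Partition $\mathbb R^\nu$ into the cells $Q_z=a(z+[0,1)^\nu)$, $z\in\mathbb Z^\nu$, and put $P_z=\sup_x\mu(\omega_x\in Q_z)$. We assume that $\Pi=\sum_zP_z<\infty$. For i.i.d. dislocations $\Pi=1$, so this is no restriction. Let $p_1\ge p_2\ge\cdots$ be the decreasing rearrangement of the $P_z$, and define
$$\kappa_N=\min\Big\{1,\ \min_{1\le n\le\sqrt N}\frac1n\log\frac e{p_n}\Big\}.$$

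**Theorem 3.** *Let $0<\|\varphi\|_a<\infty$.*

*(i) There is $c=c(\nu,\Pi)>0$ such that, for all $\varepsilon>0$ and with $\bar\varepsilon=\varepsilon/\|\varphi\|_a$,*
$$\mu(|Y|\ge\varepsilon)\le6\exp\big(-c\,\kappa_NN\min(\bar\varepsilon^2,\bar\varepsilon^{1/2})\big).$$

*(ii) Suppose that $\varphi$ is a counter, that the dislocations are i.i.d. with a fixed law, and that $\kappa_N\to0$. For every $\varepsilon>0$ there is $C<\infty$ such that, for all large $N$, some $a$-separated set of $N$ points satisfies*
$$\mu(Y\ge\varepsilon)\ge\exp(-C\kappa_NN).$$

*Remark.* Hence i.i.d. dislocations selfaverage exponentially, uniformly in $\Gamma$, if and only if $p_n$ decays exponentially. Otherwise the optimal speed is $\kappa_NN$. We make no claim that the dependence on $\varepsilon$ is optimal.

*Remark.* For a nondegenerate Gaussian law, $\log(1/p_n)$ is of order $n^{2/\nu}$. The speed is then $N$ for $\nu\le2$ and $N^{1/2+1/\nu}$ for $\nu\ge3$. For every i.i.d. law we have $p_n\le1/n$, so the speed is at least $\frac12\sqrt N\log N$. This order is attained whenever $p_n$ decays like a power. The loss of speed comes from scatterers that pile up, a mechanism known from random geometric graphs [CH20].

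The paper is organized as follows. Following Marton [Ma96], we condition on the unlikely event and bound the resulting shift of the mean by a relative entropy. Chapter 2 does this for Model A and Chapter 3 for Model B. Chapter 4 contains two additional bounds, the lower bounds and the final proofs. The Appendix contains the norm estimates.

## 2. ENTROPY BOUNDS FOR RANDOM AMPLITUDES

The result of this chapter is the following.

**Proposition 1.** *Assume (1.1). Let $\tilde\mu$ be a probability measure with finite relative entropy $H=H(\tilde\mu|\mu)$ and expectation $\tilde{\mathbb E}$. There is $u\in[0,1]$ with $H\ge NI(u)$ such that*
$$|\tilde{\mathbb E}X|\le\big(2MBL+B^2(L_++L_-)\big)u.\tag{2.1}$$
*If $\varphi$ is a counter, the same $u$ also satisfies*
$$|\tilde{\mathbb E}X|\le(2MBu+B^2u^2)L+3B^2u\sqrt{dL},\tag{2.2}$$
$$|\tilde{\mathbb E}X|\le9K\Lambda(\varphi)\sqrt u\qquad\text{if }\Lambda(\varphi)<\infty.\tag{2.3}$$

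*Proof. Step 1: Martingale decomposition.* Write $\eta=m+B\xi$ with $m=\mathbb E\eta$. Under $\mu$ the $\xi_x$ are independent and centered, and $|\xi_x|\le1$. Let $\mu_x$ be the law of $\xi_x$.

Order the sites. Let $\tilde\mu_x$ be the conditional law of $\xi_x$ under $\tilde\mu$, given the earlier variables. Let $\beta_x$ be its mean and put $w_x=\xi_x-\beta_x$.

We work in the Hilbert space of random vectors with scalar product $(\cdot,\cdot)=\tilde{\mathbb E}\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The $w_x$ are martingale differences, $\beta_x$ depends only on earlier variables, and $A_{xx}=d$. Therefore
$$(w,\beta)=0,\qquad(m,Aw)=0,\qquad(w,Aw)=d\|w\|^2.$$
Put
$$b=\|\beta\|,\qquad\tau=1-\mathbb E\langle\xi,\xi\rangle,\qquad D=1-\tau-\|\xi\|^2.$$
Since $\mathbb E\langle\xi,A\xi\rangle=d(1-\tau)$, we have
$$\tilde{\mathbb E}X=2B\operatorname{Re}(m,A\beta)+B^2\Delta,\qquad\Delta=(\xi,A\xi)-d(1-\tau).\tag{2.4}$$

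*Step 2: Reduction to rank two.* Let $e=w/\|w\|$. If $w=0$, adjoin instead a new unit vector $e$ orthogonal to the Hilbert space and put $Ae=de$. This preserves $-L_-\le A\le L_+$. In both cases $(e,Ae)=d$, so
$$\Delta=\operatorname{tr}(AT),\qquad T=\xi\xi^*-(1-\tau)ee^*.$$

On a plane containing $\xi$ and $e$, the operator $T$ has trace $-D$ and determinant $-(1-\tau)b^2$. So it has one nonnegative and one nonpositive eigenvalue there. The larger of their moduli, $\lambda$, satisfies
$$\lambda^2=|D|\lambda+(1-\tau)b^2,\qquad|D|\le\lambda\le\max(\|\xi\|^2,1-\tau)\le1.\tag{2.5}$$
Evaluating the trace in an eigenbasis of $T$ gives $|\Delta|\le(L_++L_-)\lambda$. Also $|(m,A\beta)|\le MLb$. Hence (2.1) holds with $u=\max(b,\lambda)$.

*Step 3: The entropy is at least $NI(u)$.* We integrate a Cramér–Rao inequality along a segment of measures, a device used for instance in [NS20].

For $\theta\in[0,1]$ define a probability measure $\mathsf P_\theta$ as follows. Choose $x$ uniformly in $\Gamma$, draw the earlier variables from $\tilde\mu$, and then draw $\zeta$ from $(1-\theta)\mu_x+\theta\tilde\mu_x$. Let $\mathsf E_\theta$ be its expectation and $f=d\mathsf P_1/d\mathsf P_0$. The chain rule for entropy and Taylor's formula give
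$$\frac HN=\mathsf E_0(f\log f-f+1)=\int_0^1(1-\theta)F(\theta)\,d\theta,\qquad F(\theta)=\mathsf E_0\frac{(f-1)^2}{1+\theta(f-1)}.$$
Similarly,
$$I(y)=\int_0^1(1-\theta)\frac{y^2}{1-\theta^2y^2}\,d\theta\qquad(0\le y\le1).$$
By Cauchy–Schwarz, $(\mathsf E_1g-\mathsf E_0g)^2\le F(\theta)\operatorname{Var}_\theta g$ for every bounded real $g$ and $\theta<1$. So $H\ge NI(y)$ follows once we find $g$ with
$$\mathsf E_1g-\mathsf E_0g=y,\qquad\operatorname{Var}_\theta g\le1-\theta^2y^2\quad\text{for all }\theta.\tag{2.6}$$

We take
$$g=s\operatorname{Re}(\bar\beta_x\zeta)+t(1-|\zeta|^2),\qquad s\ge0,\quad t\in\{0,1,-1\}.$$
Then $\mathsf E_\theta(1-|\zeta|^2)=\tau+\theta D$, and $\mathsf E_\theta g=t\tau+\theta y$ with $y=sb^2+tD$. Cauchy–Schwarz with the unit vector $(|\zeta|,\sqrt{1-|\zeta|^2})$ gives $g^2\le s^2|\beta_x|^2+t^2(1-|\zeta|^2)$. Thus
$$\operatorname{Var}_\theta g\le s^2b^2+t^2(\tau+\theta D)-(t\tau+\theta y)^2.\tag{2.7}$$

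If $u=0$ there is nothing to prove. If $u=b>0$, the choice $s=1/b$, $t=0$ gives (2.6) with $y=b$.

It remains to treat $u=\lambda>b$. Put $r=|D|/\lambda$. By (2.5), $(1-\tau)b^2=(1-r)\lambda^2$, and hence $\tau\le r\le1$. Choose $s=(1-\tau)/\lambda$ and $t=\pm1$ with $tD=|D|$. Then $y=\lambda$ and $s^2b^2=(1-\tau)(1-r)$. The right side of (2.7) equals
$$1-\theta^2\lambda^2-\big[\tau^2+(1-\tau)r\big]+t\theta\lambda(r-2\tau).$$
Now $r-2\tau\le(1-\tau)r$ because $r\le1$, and $2\tau-r\le\tau\le\tau^2+(1-\tau)r$ because $r\ge\tau$. So the bracket is at least $|r-2\tau|$. As $\theta\lambda\le1$, this proves (2.6).

*Step 4: Counters.* Now $A\ge0$. Expanding $\xi=w+\beta$ gives
$$\Delta=(\beta,A\beta)+2\operatorname{Re}(w,A\beta)+d\,(e,Te).$$
We have $(w,Aw)\le d$ and $|(e,Te)|\le u$. With $G=(\beta,A\beta)$, Cauchy–Schwarz for the form $A$ turns (2.4) into
$$|\tilde{\mathbb E}X|\le2B\sqrt{(m,Am)G}+B^2\big(G+2\sqrt{dG}+du\big).\tag{2.8}$$
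The bounds $G\le Lu^2$, $(m,Am)\le M^2L$ and $d\le L$ give (2.2).

For (2.3) write $\Lambda=\Lambda(\varphi)$. We may assume $b>0$ when estimating $G$. Split $\beta=\beta'+\beta''$, where $\beta'$ keeps the entries of modulus at most $\sqrt b$. Then $(\beta',A\beta')\le\Lambda b$. The entries of $\beta''$ have modulus at most one, and by Markov's inequality they occupy an expected fraction at most $b$ of the sites. So $(\beta'',A\beta'')\le\Lambda b$ too, and $G\le4\Lambda u$.

Since $(m,Am)\le M^2\Lambda$ and $d\le\Lambda$, the right side of (2.8) is at most $(4MB+9B^2)\Lambda\sqrt u$. This proves (2.3). ∎

## 3. UNBOUNDED DISLOCATIONS

The same decomposition applies to Model B, with measures in place of amplitudes. In this chapter $c,C,C_1,C_2$ are positive constants that depend only on $\nu$ and $\Pi$, and $\kappa=\kappa_N$.

**Proposition 2.** *Let $\mathcal E$ be an event of probability $e^{-H}>0$, and let $\tilde\mu=\mu(\,\cdot\,|\mathcal E)$. Then*
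$$|\tilde{\mathbb E}Y|\le C\|\varphi\|_a(\sqrt y+y^2),\qquad y=\frac{H+1}{\kappa N}.$$

*Proof. Step 1: Decomposition.* For finite signed measures put
$$[\alpha,\alpha']=\operatorname{Re}\int\varphi\,\overline{\hat\alpha}\,\hat\alpha'\,dk,\qquad\|\alpha\|^2=\sum_z|\alpha|(Q_z)^2.$$
Proposition 3(ii) in the Appendix and Cauchy–Schwarz give
$$|[\alpha,\alpha']|\le2^\nu\|\varphi\|_a\|\alpha\|\,\|\alpha'\|.\tag{3.1}$$

Now let $\mu_x$ be the law of $x+\omega_x$, and let $\tilde\mu_x$ be its conditional law under $\tilde\mu$ given the earlier variables. Put $\beta_x=\tilde\mu_x-\mu_x$ and $w_x=\delta_{x+\omega_x}-\tilde\mu_x$. Denote by $\bar\rho,\beta,w$ the sums over $x$ of $\mu_x,\beta_x,w_x$. The scatterers form the measure $\rho=\bar\rho+\beta+w$, and $N\hat\gamma^\omega(\varphi)=[\rho,\rho]$.

Orthogonality of martingale differences gives
$$\mathbb E[\rho,\rho]=[\bar\rho,\bar\rho]+\sum_x\big(d-[\mu_x,\mu_x]\big),\tag{3.2}$$
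$$\tilde{\mathbb E}[\bar\rho+w,\bar\rho+w]=[\bar\rho,\bar\rho]+\sum_x\big(d-\tilde{\mathbb E}[\tilde\mu_x,\tilde\mu_x]\big).$$
Since $[\rho,\rho]=[\bar\rho+w,\bar\rho+w]+[2\rho-\beta,\beta]$, it follows that
$$N\tilde{\mathbb E}Y=\tilde{\mathbb E}[2\rho-\beta,\beta]-\sum_x\tilde{\mathbb E}[\tilde\mu_x+\mu_x,\beta_x].\tag{3.3}$$

Let $h_x=H(\tilde\mu_x|\mu_x)$ and $\mathcal H=\sum_xh_x$, so that $\tilde{\mathbb E}\mathcal H=H$. Pinsker's inequality says $|\beta_x|(\mathbb R^\nu)\le\sqrt{2h_x}$. So the sum in (3.3) has modulus at most $2\|\varphi\|_a\sqrt{2NH}$.

A cube of side $2a$ contains at most $m_0=m_0(\nu)$ sites. For fixed $z,z'$ there are thus at most $m_0$ sites $x$ for which $Q_z-x$ meets $Q_{z'}$. Hence
$$\bar\rho(Q_z)\le m_0\Pi,\qquad\|\bar\rho\|^2\le m_0\Pi N.\tag{3.4}$$
Orthogonality also gives $\sum_z\tilde{\mathbb E}\,w(Q_z)^2\le N$. Writing $G=\tilde{\mathbb E}\|\beta\|^2$, we obtain $\tilde{\mathbb E}\|\rho\|^2\le C(N+G)$, and therefore
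$$N|\tilde{\mathbb E}Y|\le C\|\varphi\|_a\big(\sqrt{NG}+G+\sqrt{NH}\big).\tag{3.5}$$
As $H\le Ny$, it suffices to prove $G\le CN(y+y^2)$.

*Step 2: The cost of filling one cell.* Fix the realization and a cell $Q_z$. With $f_x=d\tilde\mu_x/d\mu_x$ put
$$b_z=\sum_x|\beta_x|(Q_z),\qquad H_z=\sum_x\int_{Q_z}(f_x\log f_x-f_x+1)\,d\mu_x.$$
We claim that
$$H_z\ge c\,\kappa\,b_z\min(b_z,\sqrt N).\tag{3.6}$$

Let $R=\lfloor\sqrt N\rfloor$, so that $p_j\le e^{1-\kappa j}$ for $j\le R$. Given an integer $n\ge1$, call a site $x$ *exceptional* if $Q_z-x$ meets one of the $n$ cells with the largest values $P_{z'}$. There are at most $m_0n$ such sites. Let $W$ be the sum of $\mu_x(Q_z)$ over the other sites. Each set $Q_z-x$ meets at most $2^\nu$ cells, so
$$W\le m_0\sum_{n<j\le R}p_j+\min(m_0\Pi,\,2^\nu Np_R).\tag{3.7}$$

Put $n'=\min(n,R)$ and $\theta=\kappa n'/2$. We first show that
$$e^\theta W\le C_1n.\tag{3.8}$$
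If $\kappa n'\le1$, this follows from (3.4). Otherwise the sum in (3.7) is empty or at most $\kappa^{-1}e^{1-\kappa n}\le ne^{1-\kappa n}$. The minimum in (3.7) is at most
$$C\min(1,R^2e^{-\kappa R})\le C(R^2e^{-\kappa R})^{n'/(2R)}=CR^{n'/R}e^{-\theta}.$$
Finally $R^{n'/R}\le en'$, because $\log(es)/s$ decreases for $s\ge1$. This proves (3.8).

We now use Young's inequality
$$t|f-1|\le(f\log f-f+1)+(e^t-1-t)\qquad(t,f\ge0).\tag{3.9}$$
Let $C_2=\max(4m_0\Pi,2eC_1)$. If $b_z\le C_2$, take $t=b_z/(2C_2)$, integrate (3.9) over $Q_z$ against $\mu_x$, and sum over all sites. By (3.4),
$$H_z\ge tb_z-m_0\Pi t^2\ge b_z^2/(4C_2).$$

If $b_z>C_2$, take $n=\lfloor b_z/C_2\rfloor$. The exceptional sites contribute at most $2m_0n\le b_z/2$ to $b_z$. Apply (3.9) with $t=\theta+1$ at the other sites and use (3.8):
$$H_z\ge(\theta+1)b_z/2-eC_1n\ge\theta b_z/2.$$
In both cases (3.6) follows.

By (3.6), $b_z^2\le C\big(H_z/\kappa+H_z^2/(\kappa^2N)\big)$. Since $\sum_zH_z=\mathcal H$, we get
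$$\|\beta\|^2\le C\Big(\frac{\mathcal H}\kappa+\frac{\mathcal H^2}{\kappa^2N}\Big).\tag{3.10}$$

*Step 3: The second moment of $\mathcal H$.* This is Garsia's argument for increasing processes [Ga73]. Number the sites $1,\dots,N$, let $\mathcal F_j$ be generated by the first $j$ dislocations, and put $Z_j=\mu(\mathcal E|\mathcal F_j)$. Then $h_j=\tilde{\mathbb E}\big(\log(Z_j/Z_{j-1})\,\big|\,\mathcal F_{j-1}\big)$. As $Z_N=1$ holds $\tilde\mu$-a.s.,
$$\tilde{\mathbb E}\Big(\sum_{i\ge j}h_i\,\Big|\,\mathcal F_{j-1}\Big)=-\log Z_{j-1}\le U:=\max_i(-\log Z_i).$$
Stopping when $Z_i$ first falls below $e^{-H-t}$ shows that $\tilde\mu(U>H+t)\le e^{-t}$. Hence $\tilde{\mathbb E}U^2\le2(H+1)^2$. In particular $\mathcal H\le NU$ is square integrable.

Since $h_j$ is $\mathcal F_{j-1}$-measurable,
$$\tilde{\mathbb E}\mathcal H^2\le2\,\tilde{\mathbb E}\sum_jh_j\sum_{i\ge j}h_i\le2\,\tilde{\mathbb E}(\mathcal HU).$$
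Cauchy–Schwarz gives $\tilde{\mathbb E}\mathcal H^2\le8(H+1)^2$. Inserting this in (3.10) yields $G\le CN(y+y^2)$. ∎

## 4. FURTHER BOUNDS, OPTIMALITY, AND FINAL PROOFS

We first record two refinements. The first improves Theorem 1 for narrow counters, where $d\ll L$.

**Addition to Theorem 1.** *For every counter and every $u\in(0,1]$,*
$$\mu\Big(\pm X\ge(2MBu+B^2u^2)L+3B^2u\sqrt{dL}\Big)\le e^{-NI(u)}.$$

The second keeps the gain from small dislocations that appears in Theorem 2 of [K03a], without requiring smoothness.

**Addition to Theorem 3.** *Suppose that $|\omega_x|\le\delta$ for all $x$, where $0<\delta\le a$. Let $\psi(k)=|k|\varphi(k)$ and assume $0<\|\psi\|_a<\infty$. Then, with $c=c(\nu)>0$,*
$$\mu(\pm Y\ge\varepsilon)\le\exp\Big(-\frac{cN\varepsilon^2}{\delta^2\|\psi\|_a^2}\Big).$$

*Proof of Theorem 1 and its Addition.* Suppose that $\mathcal E=\{\pm X\ge\varepsilon\}$ has positive probability, and let $\tilde\mu=\mu(\,\cdot\,|\mathcal E)$. Then $H=-\log\mu(\mathcal E)$ and $|\tilde{\mathbb E}X|\ge\varepsilon$. The right sides of (2.1) and (2.2) are strictly increasing in $u$, so each gives a lower bound on the number $u$ of Proposition 1. The claims follow from $\mu(\mathcal E)\le e^{-NI(u)}$. For counters $L_-=0$, which gives (1.4). ∎

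*Proof of Theorem 3(i) and of the Addition.* Apply Proposition 2 to $\mathcal E=\{\pm Y\ge\varepsilon\}$. It gives $H+1\ge c\kappa_NN\min(\bar\varepsilon^2,\bar\varepsilon^{1/2})$. Adding the two tails and using $2e<6$ proves (i).

For the Addition we return to (3.3). The measure $\beta_x$ has total mass zero, so $\hat\beta_x(k)=ik\cdot\hat\alpha_x(k)$ for the vector measure
$$\alpha_x=\int\!\!\int_0^1(x'-x)\,\delta_{x+t(x'-x)}\,dt\,\beta_x(dx').$$
It is supported within distance $\delta$ of $x$ and has total variation at most $\delta\sqrt{2h_x}$. Since $\delta\le a$, each component of $\sum_x\alpha_x$ has norm at most $C\delta\sqrt{\mathcal H}$, and $\|2\rho-\beta\|\le C\sqrt N$.

Proposition 3(ii), applied to $\psi$, now bounds the first term in (3.3) by $C\delta\|\psi\|_a\sqrt{NH}$. The sum in (3.3) obeys the same bound, because $|\hat\beta_x(k)|\le\delta|k|\sqrt{2h_x}$. Hence $N\varepsilon\le C\delta\|\psi\|_a\sqrt{NH}$. ∎

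All lower bounds for Model A come from one construction.

**Lemma.** *Let $\varphi$ be a counter and $d\le\ell<\infty$. Consider a sequence of sets with $N\to\infty$, and vectors $v$ on them with $|v_x|=1$ and $\liminf\langle v,Av\rangle\ge\ell$. Let $\eta_x=v_x(M+Bs_x)$ with independent fair signs $s_x$. If $0<u<1$ and*
$$0<\varepsilon<2MB\ell u+B^2(\ell-d)u^2,$$
*then $\limsup-\frac1N\log\mu(X\ge\varepsilon)\le I(u)$.*

*Proof.* Choose $u_N\to u$ such that $Nu_N$ is an integer of the same parity as $N$. The event $\{\sum_xs_x=Nu_N\}$ has probability at least $e^{-NI(u_N)}/(N+1)$. Conditionally on it, $s_x$ has mean $u_N$, and for $x\ne x'$ the product $s_xs_{x'}$ has mean $q_N=(Nu_N^2-1)/(N-1)\to u^2$. The conditional mean of $X$ is therefore
$$2MBu_N\langle v,Av\rangle+B^2q_N\big(\langle v,Av\rangle-d\big).$$
For large $N$ this exceeds $\varepsilon$ by a fixed amount. Since $X\le(M+B)^2dN$, the conditional probability of $\{X\ge\varepsilon\}$ is at least a constant times $1/N$. ∎

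*Proof of Theorem 2.* (i) Parseval's identity gives $L\le\|\Phi\|_\infty$, and $d\le\|\Phi\|_\infty$ because $d$ is the mean of $\Phi$. Proposition 4 in the Appendix provides unimodular vectors with $\liminf\langle v,Av\rangle\ge\|\Phi\|_\infty$. So $L\to\|\Phi\|_\infty$.

Apply the Lemma with $\ell=\|\Phi\|_\infty$, with $\varepsilon=uK\ell$, and with any $u'\in(uK/(2MB),1)$ in place of $u$. Then let $u'$ decrease to $uK/(2MB)=u(1+B/(2M))$.

(ii) If $\Lambda=\Lambda(\varphi)<\infty$, the conditioning argument and (2.3) give
$$\mathcal J(\varepsilon,\varphi)\ge I\big(\varepsilon^2/(9K\Lambda)^2\big)>0.$$

Suppose that $\Lambda=\infty$, and let $\ell>d$. A convex function on a polydisc attains its maximum at a unimodular vector. So there are an $a$-separated set and a unimodular $v$ with $\langle v,Av\rangle>\ell$. By the Riemann–Lebesgue lemma this inequality persists for the union of any number of sufficiently distant translates, with $v$ repeated on each. The Lemma gives $\mathcal J(\varepsilon,\varphi)\le I(u)$ for every $u\in(0,1)$ with $B^2(\ell-d)u^2>\varepsilon$. Let $\ell\to\infty$.

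(iii) Let $u_0$ be the argument of $I$ in (1.5), so that $\varepsilon=(2MBu_0+B^2u_0^2)L_0$. As $\sigma\downarrow0$, the integral $d$ of $\varphi_\sigma$ tends to zero. Also $\limsup\|\varphi_\sigma\|_a\le L_0$ by Proposition 3(iii).

If $u_0>1$, then $\varepsilon>KL_0$, and (1.4) gives $\mathcal J(\varepsilon,\varphi_\sigma)=\infty$ for small $\sigma$.

Let $u_0<1$. For $0<u<u_0$, the Addition to Theorem 1 gives $\mathcal J(\varepsilon,\varphi_\sigma)\ge I(u)$ for small $\sigma$. For $u_0<u<1$, Proposition 4 provides $a$-separated sets to which the Lemma applies with $\ell$ arbitrarily close to $L_0$. This gives $\mathcal J(\varepsilon,\varphi_\sigma)\le I(u)$ for small $\sigma$. Let $u\to u_0$. ∎

*Proof of Theorem 3(ii).* For large $N$ we have $\kappa=\kappa_N<1$. So there is $n\le\sqrt N$ with $p_n=e^{1-\kappa n}$. Since $p_n\le1$, we have $\kappa n\ge1$, and thus $n\to\infty$.

Fix an integer $q\ge1$ with $\operatorname{Re}\hat\varphi\ge d/2$ on $[-a/q,a/q]^\nu$. Among the $n$ most likely cells choose $n'=\lceil2^{-\nu}n\rceil$ whose indices are congruent modulo $2$. Each contains a subcube $z_i+[0,a/q)^\nu$ of probability at least $p_nq^{-\nu}$. The points $z_1,\dots,z_{n'}$ are $a$-separated.

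Let $t$ be a large constant, fixed below, and let $m=\lceil tN/n^2\rceil\le(t+1)N/n^2$. For large $N$ we have $mn'\le N$. Put sites at the points $y_l-z_i$, where $l\le m$, $i\le n'$ and the $y_l$ are very far apart. Complete them to an $a$-separated set of $N$ points.

Consider the event that the dislocation at $y_l-z_i$ lies in $z_i+[0,a/q)^\nu$ for all $l,i$. Its probability is at least
$$(p_nq^{-\nu})^{mn'}\ge\exp\big(-mn(\kappa n+\nu\log q)\big)\ge\exp\big(-(1+\nu\log q)(t+1)\kappa N\big).$$
On this event these scatterers form $m$ piles of $n'$ points, one in each cube $y_l+[0,a/q)^\nu$. If the $y_l$ are far enough apart, the Riemann–Lebesgue lemma shows that their measure $\rho'$ satisfies
$$[\rho',\rho']\ge\tfrac d4\,mn'^2\ge4^{-\nu-1}d\,tN.$$

Let $\rho''$ be the measure of the remaining scatterers. By (3.1), (3.2) and (3.4), both $\mathbb E[\rho,\rho]$ and $\mathbb E[\rho'',\rho'']$ are at most $C_0N$, with $C_0$ independent of $t$. Independently of the event above, $[\rho'',\rho'']\le2C_0N$ with probability at least $1/2$.

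As $\varphi\ge0$, the square root of the form is a seminorm. On the intersection of the two events we therefore have
$$[\rho,\rho]^{1/2}\ge(4^{-\nu-1}d\,tN)^{1/2}-(2C_0N)^{1/2}.$$
For $t$ large this is at least $((C_0+\varepsilon)N)^{1/2}$, and then $Y\ge\varepsilon$. The factor $1/2$ can be absorbed in the exponent because $\kappa N\ge1$. ∎

*Remark.* For nondegenerate Gaussian dislocations a cube in the lattice $a\mathbb Z^\nu$ already shows this effect. Move the $\lceil\sqrt{tN}\rceil$ sites nearest to its center into one cube of side $a/q$ there. Each move has probability at least $\exp(-CN^{1/\nu})$. The last two paragraphs of the proof then give $\mu(Y\ge\varepsilon)\ge\exp(-C'N^{1/2+1/\nu})$.

## APPENDIX: NORM ESTIMATES

The upper bounds are forms of the large sieve inequality, proved by a classical smoothing argument (see [Mo78]).

**Proposition 3.** *(i) The bound (1.2) holds.*

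*(ii) Every finite signed measure $\alpha$ satisfies $\int|\varphi|\,|\hat\alpha|^2dk\le2^\nu\|\varphi\|_a\sum_z|\alpha|(Q_z)^2$.*

*(iii) Under the assumptions of Theorem 2(iii), $\limsup_{\sigma\downarrow0}\|\varphi_\sigma\|_a\le L_0$.*

*Proof.* Let $O$ be a bounded open set such that no point lies in more than $m$ of the sets $x+O$, $x\in\Gamma$. Plancherel's theorem for $\sum_xc_xe^{ik_0\cdot x}1_{x+O}$, together with Cauchy–Schwarz, gives
$$\int|S_c(k)|^2\,|\hat1_O(k-k_0)|^2dk\le(2\pi)^\nu m|O|\sum_x|c_x|^2.\tag{A.1}$$

(i) Take for $O$ the ball of radius $a/2$ about the origin, so that $m=1$. For $k\in[-1/a,1/a]^\nu$, the inequality $\cos s\ge1-s^2/2$ gives
$$\hat1_O(k)\ge V_a\Big(1-\frac{a^2|k|^2}{8(\nu+2)}\Big)\ge\frac78V_a.$$
Apply (A.1) at the center $k_0$ of each cube $U_j$, sum over $j$, and use $64/49<4/3$.

(ii) Split $\alpha$ into $2^\nu$ parts according to the class of the cell index modulo $2$. In each charged cell of one class choose a random point, with law proportional to the restriction of $|\alpha|$. Give it the weight $\pm|\alpha|(Q_z)$, according to the sign of $\alpha$ at that point. The chosen points are $a$-separated, and the resulting atomic measure has the given part of $\alpha$ as its mean.

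The weights are summable, so the definition of $\|\varphi\|_a$ extends to this measure by dominated convergence. Jensen's inequality proves the claim for each part with constant one. Cauchy–Schwarz over the parts gives the factor $2^\nu$.

(iii) Write $\varphi=\varphi'+\varphi''$ with $\varphi'=\varphi1_{\{|k|\le r\}}$. Take for $O$ a cube of side $R$, so that $m=n(R)$. On the support of $\varphi'_\sigma$ we have $|\hat1_O|\ge(1-o(1))R^\nu$ as $\sigma\downarrow0$. So (A.1) gives
$$\limsup_{\sigma\downarrow0}\|\varphi'_\sigma\|_a\le(2\pi)^\nu\|\varphi\|_\infty\,n(R)R^{-\nu}.$$
For $\sigma\le1$, each $U_i$ meets at most $2^\nu$ of the cubes $U_j/\sigma$. By (1.2), $\|\varphi''_\sigma\|_a$ is then at most a constant times $\sum_i\operatorname{ess\,sup}_{U_i}\varphi''$, uniformly in $\sigma$. Let $r,R\to\infty$. ∎

The matching lower bounds are obtained by placing a Bragg peak under the counter.

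**Proposition 4.** *Let $\varphi$ be a counter. In each of the following cases there are unimodular vectors $v$ on the sets $\Gamma_n$ with $\liminf_n\langle v,Av\rangle\ge\ell$.*

*(i) $\Gamma_n=a\{1,\dots,n\}^\nu$ and $\ell=\|\Phi\|_\infty$.*

*(ii) $\Gamma_n=F+(R+a)\{1,\dots,n\}^\nu$, where $F\subset[0,R]^\nu$ is $a$-separated with $n(R)$ points, and $\ell=(2\pi)^\nu\|\varphi\|_\infty\,n(R)(R+a)^{-\nu}$.*

*Proof.* In both cases $\Gamma_n=F+P\{1,\dots,n\}^\nu$, with $F=\{0\}$ and $P=a$ in (i). For $v_x=e^{-ik\cdot x}$ we have
$$\langle v,Av\rangle=\ell_n(k):=\int\varphi(k+q)\,\phi(q)\,\mathcal K_n(Pq)\,dq,\qquad\phi(q)=\frac1{|F|}\Big|\sum_{x\in F}e^{iq\cdot x}\Big|^2.$$
Here $\mathcal K_n(q)=n^{-\nu}|\sum_{j\in\{1,\dots,n\}^\nu}e^{ij\cdot q}|^2$ is the Fejér kernel. The measures $\mathcal K_n(Pq)\,dq$ converge vaguely to $(2\pi/P)^\nu\sum_{j\in\mathbb Z^\nu}\delta_{2\pi j/P}$.

Let $h$ be a bounded probability density. The function $q\mapsto\int h(k)\varphi(k+q)\,dk$ is continuous and nonnegative. Therefore
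$$\liminf_n\sup_k\ell_n(k)\ge\liminf_n\int h\,\ell_n\,dk\ge\Big(\frac{2\pi}P\Big)^\nu\sum_j\phi\Big(\frac{2\pi j}P\Big)\int h(k)\,\varphi\Big(k+\frac{2\pi j}P\Big)dk.$$
In case (i) the right side is $\int h\Phi$. In case (ii) keep only the term $j=0$, where $\phi(0)=n(R)$. Taking the supremum over $h$ and choosing a nearly maximizing $k$ for each $n$ completes the proof. ∎
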